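\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dn}{\mathscr{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\vol}{vol}

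\begin{document}

\title{On the modularity of Nahm-type sums with double poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the double pole Nahm-type sum of a connected graph can be modular only if the graph is a Dynkin or an extended Dynkin diagram. For every other connected graph, the sum is transcendental over a ring that contains all modular and quasimodular forms, Rogers' false theta functions and the mock theta functions. The obstruction is a hyperbolic volume. It also applies to sums with higher order poles and to graph series.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

Nahm's problem asks which $q$-hypergeometric sums are modular. We study it for the sums with double poles
\begin{equation}\label{eqn:D}
\dn_\Gamma(q)=\sum_{n_1,\dots,n_r\geq 0}\frac{q^{\frac12 n\cdot Cn+n_1+\cdots+n_r}}{(q)_{n_1}^2\cdots(q)_{n_r}^2},
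\end{equation}
where $C$ is the adjacency matrix of a graph $\Gamma$ on $r$ vertices. Multiple edges are allowed, and each loop contributes $2$ to the diagonal. The series \eqref{eqn:D} is the constant term of the quantum monodromy operator of any acyclic quiver with underlying graph $\Gamma$. For Dynkin diagrams, C\'ordova and Shao \cite{CS} conjectured that $(q)_\infty^r\dn_\Gamma$ is the character of a vertex algebra, or a Fourier coefficient of one. Two vertices joined by one or by two edges give
\[
(q)_\infty^2\sum_{m,n\geq0}\frac{q^{mn+m+n}}{(q)_m^2(q)_n^2}=\frac1{(q^2,q^3;q^5)_\infty},\qquad
(q)_\infty^2\sum_{m,n\geq0}\frac{q^{2mn+m+n}}{(q)_m^2(q)_n^2}=\sum_{m\geq0}q^{m(m+1)}.
\]

Jennings-Shaffer and Milas \cite{JM1,JM2} evaluated \eqref{eqn:D} for all paths, obtaining Andrews--Gordon products and false theta functions. They also searched for identities with poles of other orders. Kanade, Milas and Russell \cite{KMR} reached all the Andrews--Gordon and Andrews--Bressoud series by modifying the summand, and sums of type $D_{2k+1}$ are treated in \cite{CTW}. The series \eqref{eqn:D} converges for every graph, so one may ask how far beyond Dynkin diagrams such identities go.

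For ordinary Nahm sums, negative answers have come from asymptotics at roots of unity. This approach gave the Bloch group obstruction of Calegari, Garoufalidis and Zagier \cite{CGZ}, and the classifications in rank one \cite{Zag} and rank two \cite{HB}. It requires arithmetic information about the solutions of Nahm's equations, which is hard to obtain for all graphs at once. We know of no earlier result that restricts the shape of $\Gamma$. Our main result is the following.

\begin{thm*}
Let $\Gamma$ be a connected graph that is not one of
\begin{equation}\label{eqn:list}
A_n,\quad D_n,\quad E_6,\ E_7,\ E_8,\qquad \widetilde A_n\ (n\geq0),\quad \widetilde D_n,\quad \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8 .
\end{equation}
Then $\dn_\Gamma$ is transcendental over the ring generated by the real powers of $q$, all modular, quasimodular and vector-valued modular forms, Rogers' false theta functions, and the mock theta functions.
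\end{thm*}

The excluded graphs \eqref{eqn:list} are those of the quivers of finite or tame representation type. So no wild quiver has an identity of the kind found in \cite{JM1,KMR}. For example, the two identities above have no analogue with $3mn$ in the exponent, and there is none for the tree $E_{10}$. The extended diagrams cannot be dropped from the list, because cycles give theta and false theta functions.

The proof compares two rates of decay. We write $\dn_\Gamma(e^{-2\pi i/\tau})$ as a finite combination of series in $e^{2\pi i\tau}$, with coefficients that continue across the positive real axis. If $C$ has an eigenvalue larger than $2$, its Perron--Frobenius vector supplies the angles of a collection of ideal hyperbolic tetrahedra. Their volume forces the coefficients to decay exponentially as $\tau\to0^+$. For modular objects such decay is impossible.

The coefficients are state integrals of Faddeev's quantum dilogarithm. The relation between such integrals and $q$-series was developed by Garoufalidis, Kashaev, Wheeler and Zagier \cite{GK,GW,GZ,Whe}, and our transformation formula is an instance of their holomorphic quantum modularity. We prove it with a $q$-analogue of the classical Bezoutian, which handles indefinite forms of any rank. The relation between angle structures and volume is due to Casson and Rivin \cite{Riv}. Its use for the convergence and decay of state integrals comes from Andersen and Kashaev \cite{AK}; see also \cite{BGP}.

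Section \ref{sec:prelim} collects the analytic facts that we need. In Section \ref{sec:type} we define a ring of functions of modular type and give a criterion for transcendence over it (Proposition \ref{prop:criterion}). Section \ref{sec:state} proves the transformation formula (Theorem \ref{thm:transform}). In Section \ref{sec:angle} we show that the criterion applies to any sum with an angle structure (Theorem \ref{thm:angle}). Section \ref{sec:graphs} deduces the theorem above, along with its versions for higher order poles and for graph series.

\section{Preliminary facts from analysis}\label{sec:prelim}

We write $\NN=\{0,1,2,\dots\}$, $\HH$ for the upper half-plane, and $\CC'=\CC\setminus(-\infty,0]$. For $\tau\in\CC'$ let $b$ be the square root of $\tau$ with positive real part, and put
\[
q=e^{2\pi i\tau},\qquad \tq=e^{-2\pi i/\tau},\qquad \beta=\re b,\qquad \omega=\re(b+b^{-1})=\beta\,(1+|\tau|^{-1}).
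\]
Powers are defined by $q^c=e^{2\pi ic\tau}$ and $\tq^c=e^{-2\pi ic/\tau}$. We abbreviate $(q)_n=(q;q)_n$ and $(\tq)_n=(\tq;\tq)_n$, and their reciprocals are $0$ for $n<0$. For $\tau\in\HH$, the transformation law of the eta function gives
\begin{equation}\label{eqn:kappa}
\kappa:=(\tq)_\infty/(q)_\infty=e^{-\pi i/4}\,b\,q^{1/24}\,\tq^{-1/24}.
\end{equation}

For $0<\re(bx)<\omega$ define
\begin{equation}\label{eqn:psi}
\psi(x)=\exp\left(-\int_{\RR+i0}\frac{e^{(2bx-b-b^{-1})w}}{4\sinh(bw)\sinh(w/b)}\,\frac{dw}{w}\right).
\end{equation}
In terms of Faddeev's quantum dilogarithm \cite{Fad}, $\psi(x)=1/\Phi_b\big(ibx-\tfrac i2(b+b^{-1})\big)$. This function is meromorphic in $x\in\CC$ and satisfies (see the appendix of \cite{AK})
\begin{align}
\psi(x+1)&=(1-e^{2\pi i\tau x})\,\psi(x),\label{eqn:shift}\\
\psi(x)&=\frac{(\tq e^{2\pi ix};\tq)_\infty}{(e^{2\pi i\tau x};q)_\infty}\qquad(\tau\in\HH).\notag
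\end{align}
In particular, for $\tau\in\HH$, $n\in\NN$ and $m\in\ZZ$,
\begin{equation}\label{eqn:lattice}
\psi(n+1-m/\tau)=\kappa\,(q)_n/(\tq)_m .
\end{equation}
The next two estimates are standard \cite{AK,BGP}. We include the arguments because we need the uniformity.

\begin{lem}\label{lem:psi}
(a) Write $bx=\rho+is$. Locally uniformly in $\tau\in\CC'$ and $\rho\in(0,\omega)$, we have $\psi(x)=O(1)$ for $s\geq0$ and $\psi(x)=O(e^{\pi s(\omega-2\rho)})$ for $s\leq0$.

(b) Fix $\phi\in(0,\pi)$. Uniformly in $0<\tau<1$ and $t\in\RR$,
\[
\log\left|\psi\left(\frac12+\frac{t+i\phi}{2\pi i\tau}\right)\right|=-\frac{\im\Li_2(e^{t+i\phi})}{2\pi\tau}+O(\tau).
\]
\end{lem}
\begin{proof}
(a) Along a line slightly above $\RR$, the integral in \eqref{eqn:psi} is bounded for $s\geq0$. Along a line slightly below $\RR$, it is bounded for $s\leq 0$. The residue at $w=0$ contributes $\pi i\big(bx-\frac12(b+b^{-1})\big)^2$ to $\log\psi$, plus a term independent of $x$.

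(b) With $u=t+i\phi$ and $w=bv$,
\[
-\log\psi=\int_{\RR+i}\frac{e^{-v-iuv/\pi}}{4v\sinh v\,\sinh \tau v}\,dv .
\]
If $\sinh\tau v$ is replaced by $\tau v$, the integral equals $\Li_2(e^u)/(2\pi i\tau)$, by residues for $t<0$ and then by analytic continuation. For $|\im v|\leq1$ we have $1/\sinh\tau v-1/(\tau v)=O(\tau|v|)$. So the error is $O(\tau)$ for $t\leq0$. For $t>0$, move the contour of the error term to $\RR-i$. This crosses one simple pole, with residue $O(\tau)$.
\end{proof}

We use two theorems of complex analysis. The first is Carlson's \cite[\S5.8]{Tit}: a holomorphic function of exponential type on a closed half-plane that decays exponentially at both ends of the boundary line is zero. The second is due to Kajiwara and Sakai \cite{KS}: every meromorphic function on a domain in $\CC^n$ is a quotient of two holomorphic functions on that domain.

\begin{lem}\label{lem:hartogs}
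Let $\Omega\subset\CC$ be a domain, $\Omega_0\subset\Omega$ a disc, and $\Delta\subset\CC^r$ a polydisc centered at $0$. Every meromorphic function on $(\Delta\times\Omega)\cup(\CC^r\times\Omega_0)$ extends meromorphically to $\CC^r\times\Omega$.
\end{lem}
\begin{proof}
By \cite{KS} it suffices to treat a holomorphic function $\sum_{m\in\NN^r}g_m(\tau)\mu^m$. By Cauchy's estimates, the subharmonic functions $|m|^{-1}\log|g_m|$ are locally uniformly bounded above on $\Omega$, and they tend to $-\infty$ locally uniformly on $\Omega_0$. By the two-constants theorem, they tend to $-\infty$ locally uniformly on $\Omega$. Hence the series converges on $\CC^r\times\Omega$.
\end{proof}

\section{Results on functions of modular type}\label{sec:type}

Let $\sP$ be the field of meromorphic functions on $\HH$ that have a positive integer period. Let $\sM$ be the field of meromorphic functions on $\CC'$, which we also view as functions on $\HH$. Put $\sC=\sP\cap\sM$. By periodicity, the elements of $\sC$ are meromorphic on all of $\CC$.

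\begin{defi}
Let $\sY$ consist of the $Y\in\sM$ for which there is a constant $a\geq 0$ with the following property: for every $\epsilon>0$,
\begin{equation}\label{eqn:Y}
|Y(\tau)|\leq\exp\left(a\,|\im\tau^{-1}|+\epsilon|\tau|^{-1}\right)
\end{equation}
for all sufficiently small $\tau$ with $|\arg\tau|\leq\pi-\epsilon$. Let $\sE$ consist of the $Y\in\sM$ for which there is $c>0$ such that $|Y(\tau)|\leq e^{-c/\tau}$ for all sufficiently small $\tau>0$.
\end{defi}

The set $\sY$ is a ring. It contains $\sC$, the entire functions, and $\tau^c$ and $\tq^c$ for real $c$. The set $\sE$ is a $\sY$-module and is closed under products. We write $\sY\sP$ and $\sE\sP$ for the sets of finite sums of products.

\begin{defi}
A meromorphic function $g$ on $\HH$ is of \emph{modular type} if $g(-1/\tau)\in\sY\sP$. These functions form a ring, which we denote by $\sT$.
\end{defi}

Below, modular forms are taken on arbitrary subgroups of finite index in $\mathrm{SL}_2(\ZZ)$.

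\begin{prop}\label{prop:examples}
The ring $\sT$ contains:
\begin{enumerate}
\item the powers $q^c$ with $c\in\RR$;
\item the components of every meromorphic vector-valued modular form of real weight, with any multiplier system;
\item the quasimodular forms;
\item the Eichler integrals of cusp forms of weight $k>1$, and the mock modular forms whose shadows are cusp forms (here weights lie in $\frac12\ZZ$ and multipliers have finite order).
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is clear. In (2), let $\mathbf g$ have weight $k$. Then $\mathbf h(\tau)=\tau^{-k}\mathbf g(-1/\tau)$ satisfies $\mathbf h(\tau+L)=e^{LR}\mathbf h(\tau)$ for some integer $L>0$ and some matrix $R$. So $\mathbf g(-1/\tau)$ is $\tau^ke^{\tau R}$ times a periodic vector. Part (3) follows from (2) and $E_2(-1/\tau)=\tau^2E_2(\tau)+6\tau/(\pi i)$.

In (4), let $h$ be the cusp form, of weight $k$, and put $h_1(v)=v^{-k}h(-1/v)$. The Eichler integral is $g=\int_\tau^{i\infty}h(v)(v-\tau)^{k-2}dv$. A mock modular form is a function $g$ that transforms with weight $2-k$ after $\int_{-\bar\tau}^{i\infty}h(v)(v+\tau)^{k-2}dv$ is added. As in \cite{LZ,Zwe}, the substitution $v\mapsto-1/v$ gives in both cases
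\[
g(-1/\tau)=\tau^{2-k}\left(G(\tau)+\mathrm{const}\cdot\int_0^{e^{i\theta}\infty}h_1(v)(v\mp\tau)^{k-2}\,dv\right),\qquad G\in\sP .
\]
Here $\arg\tau<\theta<\pi$ in the first case and $0<\theta<\pi$ in the second. The function $h_1$ decays exponentially at both ends of the ray. Taking $\theta$ close to $\pi$, respectively close to $0$, continues the integral to any sector $|\arg\tau|\leq\pi-\epsilon$, where it stays bounded as $\tau\to0$. So the integral lies in $\sY$.
\end{proof}

Up to a power of $q$ and finitely many terms, Rogers' false theta functions are Eichler integrals of unary theta series of weight $\frac32$. These cusp forms are also the shadows of the mock theta functions \cite{Zwe}. Thus $\sT$ contains the ring named in the Introduction.

\begin{lem}\label{lem:disjoint}
Elements of $\sP$ that are linearly independent over $\sC$ are linearly independent over $\sM$.
\end{lem}
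\begin{proof}
If not, take a shortest relation $\sum_jY_jG_j=0$ among such elements $G_j$, with $Y_j\in\sM$ and $Y_1=1$. Let $L$ be a common period of the $G_j$. Since $\CC'+L\subset\CC'$, we get a shorter relation $\sum_j(Y_j(\tau+L)-Y_j(\tau))G_j=0$ over $\sM$. It must be trivial. Then all $Y_j$ lie in $\sC$, a contradiction.
\end{proof}

\begin{lem}\label{lem:carlson}
We have $\sY\cap\sE=0$.
\end{lem}
\begin{proof}
Let $Y\in\sY\cap\sE$, with constants $a$ and $c$, and put $y(s)=Y(1/s)$. In the fourth quadrant outside a large disc, $y(s)e^{cs-i(a+1)s}$ is holomorphic, of exponential type, and bounded on the boundary. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{eqn:PL}
y(s)=O\big(e^{-c\re s+(a+1)|\im s|}\big)
\end{equation}
there. Choose $\epsilon>0$ with $(a+1)\epsilon<c/8$ and $\cos\epsilon>7/8$. For large $s_0>0$, the points $s=s_0+e^{-i\epsilon}v$ with $\im v\geq0$ are far from the origin and satisfy $-\epsilon<\arg s<\pi-\epsilon$. By \eqref{eqn:Y}, $y$ is holomorphic and of exponential type on this half-plane, and $y=O(e^{c|v|/8})$ as $v\to-\infty$. By \eqref{eqn:PL}, $y=O(e^{-3cv/4})$ as $v\to+\infty$. Carlson's theorem, applied to $ye^{cv/2}$, gives $y=0$.
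\end{proof}

\begin{prop}\label{prop:criterion}
If $f\neq0$ and $f(-1/\tau)\in\sE\sP$, then $f$ is transcendental over $\sT$.
\end{prop}
\begin{proof}
Suppose that $g_0+g_1f+\cdots+g_Nf^N=0$ with $g_j\in\sT$ not all zero. After dividing by a power of $f$, we may assume $g_0\neq0$. Then $g_0(-1/\tau)$ lies in both $\sY\sP$ and $\sE\sP$. Expand its two expressions in a basis of $\sP$ over $\sC$. By Lemma \ref{lem:disjoint} the coefficients agree, so they lie in $\sY\cap\sE$. By Lemma \ref{lem:carlson}, $g_0=0$, a contradiction.
\end{proof}

\section{Nahm-type sums via state integrals}\label{sec:state}

Fix a symmetric $r\times r$ matrix $A$ with entries in $\NN$ and even diagonal, and positive integers $d_1,\dots,d_r$. Put $|d|=\sum_jd_j$, and let $\nu$ be an integer at least as large as all $A_{jl}$ and $d_j$. For $|q|<1$ and $|X_j|<1$ define
\[
F(X;q)=\sum_{n\in\NN^r}\sigma(n),\qquad
\sigma(n)=\frac{q^{\frac12n\cdot An}X_1^{n_1}\cdots X_r^{n_r}}{(q)_{n_1}^{d_1}\cdots(q)_{n_r}^{d_r}} .
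\]

\subsection{A $q$-Bezoutian}
On functions of $z=(z_1,\dots,z_r)$, let $T_j$ be the substitution $z_j\mapsto z_j/q$. Put
\[
U_j=q^{-A_{jj}/2}z_1^{A_{j1}}\cdots z_r^{A_{jr}}\,T_j,\qquad \nabla_j=(1-z_j)^{d_j}-X_jU_j .
\]
Since $A$ is symmetric, the $\nabla_j$ commute. We also allow a variable $z_j$ to be replaced by a discrete variable $n_j$. In that case $z_j$ acts as multiplication by $q^{n_j}$, and $T_j$ acts by $n_j\mapsto n_j-1$.

For $0\leq j\leq r$, let $V_j$ be the space of polynomials in $z_{j+1},\dots,z_r$ whose coefficients are exponentially decaying functions of $(n_1,\dots,n_j)\in\NN^j$, extended by zero to $\ZZ^j$. Then $\sigma\in V_r$, and $\nabla_l\sigma=0$ for all $l$. For $g\in V_j$ put
\[
H_jg=\sum_{n\geq0}\frac{z_j}{z_j-q^n}\;g\big|_{n_j=n}.
\]
The operator $H_j$ commutes with every $T_l$, and with $z_l$ for $l\neq j$. Moreover,
\begin{equation}\label{eqn:comm}
(z_j^kH_j-H_jz_j^k)\,g=\sum_{p=1}^kz_j^p\sum_{n\geq0}q^{(k-p)n}\,g\big|_{n_j=n}.
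\end{equation}
So each commutator $[\nabla_l,H_j]$ maps $V_j$ to $V_{j-1}$.

Take anticommuting symbols $\xi_1,\dots,\xi_r$ and put $\nabla=\sum_j\xi_j\nabla_j$, so that $\nabla^2=0$. Define
\begin{equation}\label{eqn:descent}
\vartheta_r=\sigma,\qquad \vartheta_{j-1}=\nabla H_j\vartheta_j,\qquad \vartheta_0=\Theta\;\xi_1\cdots\xi_r .
\end{equation}
Since $\nabla\vartheta_j=0$, we have $\vartheta_{j-1}=[\nabla,H_j]\vartheta_j$. By induction, the coefficients of $\vartheta_j$ lie in $V_j$ and have degree at most $(r-j)\nu$ in each variable. In particular,
\begin{equation}\label{eqn:Theta}
\Theta=\sum_{k\in\{0,\dots,r\nu\}^r}F_k(X;q)\,z^k
\end{equation}
is a polynomial in $z$. By \eqref{eqn:comm}, each $F_k$ is a $\ZZ[q^{\pm1},X]$-linear combination of the series $F(q^{l_1}X_1,\dots,q^{l_r}X_r;q)$ with $l\in\NN^r$.

\subsection{The transformation formula}
For $\tau\in\CC'$ and $\lambda,x\in\CC^r$, put $X_j=e^{2\pi i\tau\lambda_j}$, $\tilde X_j=e^{2\pi i\lambda_j}$, $z_j=e^{2\pi i\tau x_j}$, and
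\[
K_\lambda(x)=e^{-\pi i\tau\,x\cdot Ax-2\pi i\tau\,\lambda\cdot x}\prod_{j=1}^r\psi(x_j)^{d_j}.
\]
For $\rho\in(0,\omega)^r$, let $L_\rho$ be the contour $bx=\rho+is$, $s\in\RR^r$, oriented by increasing $s_j$. Define
\[
\alpha'_j=-(A\rho)_j-\re(b\lambda_j),\qquad \alpha''_j=d_j\left(\tfrac\omega2-\rho_j\right)-\alpha'_j .
\]
By Lemma \ref{lem:psi}(a), on $L_\rho$ and locally uniformly in all parameters,
\begin{equation}\label{eqn:Kbound}
K_\lambda(x)=O\Big(\prod_{j=1}^r e^{-2\pi\alpha'_j\max(s_j,0)-2\pi\alpha''_j\max(-s_j,0)}\Big).
\end{equation}

\begin{defi}
The pair $(\lambda,\rho)$ has \emph{margin} $M$ if $\rho_j>\beta$ and $\alpha'_j,\alpha''_j>M\beta$ for all $j$. A Laurent polynomial in $z$ has \emph{size} at most $N$ if all its exponents lie in $[-N,N]$.
\end{defi}

We have $z^kK_\lambda=K_{\lambda-k}$, so the factor $z^k$ changes $\alpha_j'$ and $\alpha_j''$ by $\pm k_j\beta$. Lowering one $\rho_l$ by at most $\beta$ changes them by at most $\nu\beta$. Next, \eqref{eqn:shift} gives, for any function $g$ of $z$,
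\begin{equation}\label{eqn:exact}
K_\lambda\,\nabla_jg=G(x)-G(x-e_j),\qquad\text{where }G=(1-z_j)^{d_j}K_\lambda\,g
\end{equation}
and $e_j$ is the $j$th unit vector. Suppose that $g$ has size at most $N$ and that the margin is $N+2\nu$. Then $G$ decays exponentially throughout the strip $\rho_j-\beta\leq\re(bx_j)\leq\rho_j$, and Cauchy's theorem in $x_j$ gives
\begin{equation}\label{eqn:vanish}
\int_{L_\rho}K_\lambda\,\nabla_jg\;dx=0 .
\end{equation}

\begin{thm}\label{thm:transform}
Let $\tau\in\HH$. Suppose that $|X_j|<1$ and $|\tilde X_j|<1$ for all $j$, and that $(\lambda,\rho)$ has margin $(r+1)\nu$. Then
\[
F(\tilde X;\tq)=\tau^r\kappa^{-|d|}\int_{L_\rho}K_\lambda(x)\,\Theta(z)\,dx .
\]
\end{thm}
\begin{proof}
We use induction on $r$. For $r=0$ both sides equal $1$. Let $r\geq1$, and write $K^\flat$, $\Theta^\flat$, $F^\flat$ for the objects obtained by deleting the first index from $A$ and $d$.

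Let $(-1)^{j-1}\theta_j\in V_1$ be the coefficient of $\prod_{l\neq j}\xi_l$ in $\vartheta_1$. It has size at most $(r-1)\nu$, and
\begin{equation}\label{eqn:expand}
\Theta=\sum_{j=1}^r\sum_{n\geq0}\nabla_j\left(\frac{z_1}{z_1-q^n}\;\theta_j\big|_{n_1=n}\right).
\end{equation}
Only $\nabla_2,\dots,\nabla_r$ enter the computation of $\theta_1$ in \eqref{eqn:descent}, and they do not shift $n_1$. For $n_1=n$ they are the operators of the smaller system, with $X_j$ replaced by $X_jq^{A_{1j}n}$. Therefore
\begin{equation}\label{eqn:theta1}
\theta_1\big|_{n_1=n}=\frac{q^{A_{11}n^2/2}X_1^n}{(q)_n^{d_1}}\;\Theta^\flat\big|_{X_j\mapsto X_jq^{A_{1j}n}} .
\end{equation}

The poles of $z_1/(z_1-q^n)$ are the points $x_1=n-m/\tau$ with $m\in\ZZ$. Each has residue $1/(2\pi i\tau)$ and satisfies $\re(bx_1)=\beta(n-m/|\tau|)$. A small change of $\rho_1$ affects neither the margin nor the integral in the theorem. By the Borel--Cantelli lemma we may thus assume that, for some $\epsilon>0$,
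\[
\big|\rho_1-\beta(n-m/|\tau|)\big|\geq\epsilon(1+|n|)^{-2}\qquad(n,m\in\ZZ).
\]
Then $z_1/(z_1-q^n)=O((1+n)^2)$ on the lines $\re(bx_1)=\rho_1$ and $\re(bx_1)=\rho_1-\beta$. The $\theta_j$ decay exponentially in $n$, so \eqref{eqn:expand} may be integrated against $K_\lambda$ term by term.

The terms with $j\geq2$ vanish on integration in $x_j$, as in \eqref{eqn:vanish}. By \eqref{eqn:exact}, a term with $j=1$ gives the sum of the residues at its finitely many poles in the strip
\begin{equation}\label{eqn:strip}
\rho_1-\beta<\beta(n-m/|\tau|)<\rho_1 .
\end{equation}
At such a pole $x_1=n-m/\tau$, put $\lambda^\flat_j=\lambda_j+A_{1j}x_1$ for $j\geq2$. Then
\[
e^{2\pi i\tau\lambda^\flat_j}=X_jq^{A_{1j}n},\qquad e^{2\pi i\lambda^\flat_j}=\tilde X_j\tq^{A_{1j}m}.
\]
By \eqref{eqn:shift} and \eqref{eqn:lattice},
\[
(1-z_1)^{d_1}K_\lambda(x)=\kappa^{d_1}\cdot\frac{(q)_n^{d_1}}{q^{A_{11}n^2/2}X_1^n}\cdot\frac{\tq^{A_{11}m^2/2}\tilde X_1^m}{(\tq)_m^{d_1}}\cdot K^\flat_{\lambda^\flat}(x_2,\dots,x_r).
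\]
This vanishes if $m<0$. If $m\geq0$, the first fraction cancels the one in \eqref{eqn:theta1}. The numbers $\alpha'_j,\alpha''_j$ for $\lambda^\flat$ and $(\rho_2,\dots,\rho_r)$ are the original ones with $\rho_1$ replaced by $\re(bx_1)$, so this pair has margin $r\nu$. By induction, the pole contributes
\[
\tau^{-r}\kappa^{|d|}\;\frac{\tq^{A_{11}m^2/2}\tilde X_1^m}{(\tq)_m^{d_1}}\;F^\flat\big(\tilde X_2\tq^{A_{12}m},\dots,\tilde X_r\tq^{A_{1r}m};\tq\big)
\]
to the integral. For each $m\geq0$ exactly one integer $n$ satisfies \eqref{eqn:strip}, and it is positive because $\rho_1>\beta$. Summing over $m\geq 0$ gives $\tau^{-r}\kappa^{|d|}F(\tilde X;\tq)$.
\end{proof}

\begin{rem}
For $r=1$, $A=0$ and $d_1=1$ we get $\Theta=-z/(X;q)_\infty$. The theorem then reduces to the known Fourier transform of Faddeev's function.
\end{rem}

\section{Nahm-type sums with angle structures}\label{sec:angle}

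For $B\in\RR_{>0}^r$ and $\tau\in\HH$, let
\[
f_{A,B,d}(\tau)=\sum_{n\in\NN^r}\frac{q^{\frac12n\cdot An+B\cdot n}}{(q)_{n_1}^{d_1}\cdots(q)_{n_r}^{d_r}} .
\]

\begin{defi}
An \emph{angle structure} for $(A,B,d)$ consists of positive numbers $\phi_j,\phi_j',\phi_j''$, for $1\leq j\leq r$, such that
\begin{equation}\label{eqn:angle}
\phi_j+\phi_j'+\phi_j''=\pi,\qquad (A\phi)_j+d_j\phi_j'=2\pi B_j .
\end{equation}
Let $\zeta_j\in\HH$ be the point for which the triangle $0,1,\zeta_j$ has angle $\phi_j$ at $0$ and angle $\phi_j'$ at $1$. The \emph{volume} of the structure is
\[
\vol=\sum_jd_jD(\zeta_j),\qquad D(\zeta)=\im\Li_2(\zeta)+\arg(1-\zeta)\log|\zeta| .
\]
\end{defi}

For $\zeta\in\HH$, the Bloch--Wigner function $D(\zeta)$ is the volume of the ideal hyperbolic tetrahedron with vertices $0,1,\zeta,\infty$ (see \cite{Zag}). So $\vol>0$.

Fix an angle structure, and let $4\pi\delta$ be the smallest of its angles. On the connected open set
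\[
W=\{(\mu,\tau)\in\CC^r\times\CC':\ |\re(b\mu_j)|<\delta\omega\text{ for all }j\}
\]
define
\[
Z(\mu,\tau)=\int_{L_\rho}K_\lambda(x)\,dx,\qquad\text{where }\lambda=\mu-(1+\tau^{-1})B,\quad \rho=\frac{\omega\phi}{2\pi}.
\]
By \eqref{eqn:angle},
\[
\alpha'_j=\frac{\omega d_j\phi'_j}{2\pi}-\re(b\mu_j),\qquad \alpha''_j=\frac{\omega d_j\phi''_j}{2\pi}+\re(b\mu_j).
\]
So $\rho_j$, $\alpha'_j$ and $\alpha''_j$ all exceed $\delta\omega$, and the integral converges. By Cauchy's theorem we may keep $\rho$ fixed as $\tau$ varies locally. Hence $Z$ is holomorphic on $W$, by \eqref{eqn:Kbound}. Since $\omega>\beta/|\tau|$, we also see that
\begin{equation}\label{eqn:margin}
(\lambda,\rho)\text{ has margin }\delta/|\tau|\qquad\text{if }(\mu,\tau)\in W\text{ and }|\tau|<\delta .
\end{equation}

\begin{prop}\label{prop:continue}
The function $Z$ extends meromorphically to $\CC^r\times\CC'$.
\end{prop}
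\begin{proof}
The operators $R_j=(1-z_j)^{d_j}U_j^{-1}$ act on Laurent polynomials in $z$ over $\ZZ[q^{\pm1}]$, and each raises the size by at most $\nu$. When the margin is large compared with the size of $g$, \eqref{eqn:vanish} gives
\[
X_j\int_{L_\rho}K_\lambda\,g\,dx=\int_{L_\rho}K_\lambda\,R_jg\,dx .
\]
Fix $j$, and consider the $(N+1)^{r+1}$ Laurent polynomials $R_1^{m_1}\cdots R_r^{m_r}z_j^l$ with $0\leq m_1,\dots,m_r,l\leq N$. They involve only $O(N^r)$ monomials in $z$. So for a large fixed $N$ they are linearly dependent over $\ZZ[q]$.

Take a disc $\Omega_0\subset\CC'$ close enough to $0$ that the margin \eqref{eqn:margin} suffices for all these polynomials. For each $j$ we obtain $p_{j0},\dots,p_{jN}\in\ZZ[X,q]$, not all zero, such that
\begin{equation}\label{eqn:rec}
\sum_{l=0}^Np_{jl}(X,q)\,Z(\mu-le_j,\tau)=0
\end{equation}
whenever $\tau\in\Omega_0$ and all the arguments lie in $W$. We may also assume $\delta\omega>(N+1)\beta$ on $\Omega_0$, so that the strips defining $W$ are wider than the recursion is long.

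The map $(\mu,\tau)\mapsto(X,q)$ is locally biholomorphic, so a nonzero $p_{jl}$ is a nonzero holomorphic function of $(\mu,\tau)$. Solve \eqref{eqn:rec} with $j=1$ repeatedly for its first and last terms with nonzero coefficient. This continues $Z$ meromorphically to all values of $\mu_1$. The other recursions persist by the identity theorem, so we can do the same for $\mu_2,\dots,\mu_r$. Thus $Z$ is meromorphic on $\CC^r\times\Omega_0$.

Finally, let $\Omega\supset\Omega_0$ be any relatively compact domain in $\CC'$. Then $W$ contains $\Delta\times\Omega$ for a small polydisc $\Delta$, and Lemma \ref{lem:hartogs} applies.
\end{proof}

Put $\mathbf 1=(1,\dots,1)$. For $k\in\ZZ^r$ let $Z_k(\tau)=Z(B+\mathbf 1-k,\tau)$, which corresponds to $\lambda=\mathbf 1-k-B/\tau$. For small $|\tau|$ the argument lies in $W$. So this line is not contained in the polar set of $Z$, and $Z_k\in\sM$.

\begin{prop}\label{prop:decay}
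As $\tau\to0^+$, we have $Z_k(\tau)=O(\tau^{-r}e^{-\vol/(2\pi\tau)})$. In particular, $Z_k\in\sE$.
\end{prop}
\begin{proof}
For $\tau>0$ the contour is $\re x_j=(1+\tau^{-1})\phi_j/(2\pi)$. For small $\tau$, \eqref{eqn:margin} lets us move each $\re x_j$ by less than $1$, to the contour
\[
x_j=\frac12+\frac{t_j+i\phi_j}{2\pi i\tau},\qquad t\in\RR^r .
\]
On it, the real part of $-\pi i\tau\,x\cdot Ax-2\pi i\tau\,\lambda\cdot x$ is $-t\cdot(A\phi-2\pi B)/(2\pi\tau)+O(1+|t|)$. By \eqref{eqn:angle} and Lemma \ref{lem:psi}(b),
\[
\log|K_\lambda(x)|=-\frac{S(t)}{2\pi\tau}+O(1+|t|),\qquad S(t)=\sum_jd_j\big(\im\Li_2(e^{t_j+i\phi_j})-\phi'_jt_j\big).
\]
The derivative of the $j$th bracket is $-\arg(1-e^{t_j+i\phi_j})-\phi_j'$. Its first term is the angle at $1$ of the triangle $0,1,e^{t_j+i\phi_j}$. So the derivative increases from $-\phi'_j$ to $\phi''_j$. It vanishes where $e^{t_j+i\phi_j}=\zeta_j$, and there the bracket equals $D(\zeta_j)$. Hence $S\geq\vol$, and $S$ grows at least linearly in $|t|$. It follows that $e^{\vol/(2\pi\tau)}\int|K_\lambda|\,dt$ stays bounded as $\tau\to0^+$. Since $|dx|=(2\pi\tau)^{-r}dt$, this proves the estimate.
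\end{proof}

\begin{thm}\label{thm:angle}
If $(A,B,d)$ has an angle structure, then $f_{A,B,d}$ is transcendental over $\sT$.
\end{thm}
\begin{proof}
Take $\lambda=\mathbf 1-B/\tau$, so that $X_j=qe^{-2\pi iB_j}$ and $\tilde X_j=\tq^{B_j}$. By \eqref{eqn:margin}, Theorem \ref{thm:transform} applies for all small $\tau\in\HH$. Together with \eqref{eqn:Theta}, it gives
\[
f_{A,B,d}(-1/\tau)=\sum_k\tau^r\kappa^{-|d|}Z_k(\tau)\cdot F_k\big(qe^{-2\pi iB_1},\dots,qe^{-2\pi iB_r};q\big).
\]
By the identity theorem, this holds on all of $\HH$. The factors $F_k$ have period $1$. The other factors lie in $\sE$, by \eqref{eqn:kappa} and Proposition \ref{prop:decay}. Since $f_{A,B,d}\neq0$, Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\section{Nahm-type sums attached to graphs}\label{sec:graphs}

We now take $A=C$, the adjacency matrix of $\Gamma$, and $B=\mathbf 1$.

\subsection{Double and higher order poles}
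By Smith's theorem \cite{Smi}, the connected graphs whose largest eigenvalue is at most $2$ are exactly those in \eqref{eqn:list}. Loops and multiple edges account only for $\widetilde A_0$ and $\widetilde A_1$, because a loop or a double edge already has eigenvalue $2$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be connected, and let $d_j\geq2$ for all $j$. Suppose that $\Gamma$ is not in the list \eqref{eqn:list}, or that some $d_j\geq3$. Then
\[
\sum_{n_1,\dots,n_r\geq0}\frac{q^{\frac12n\cdot Cn+n_1+\cdots+n_r}}{(q)_{n_1}^{d_1}\cdots(q)_{n_r}^{d_r}}
\]
is transcendental over $\sT$.
\end{thm}
\begin{proof}
Take $\phi=\epsilon v$, with $v\in\RR_{>0}^r$ and $\epsilon>0$ small, and define $\phi'$ and $\phi''$ by \eqref{eqn:angle}. Then $\phi_j'$ is close to $2\pi/d_j$, so it is positive. If $d_j\geq3$, then $\phi''_j$ is close to $\pi-2\pi/d_j$ and is positive too. If $d_j=2$, then $\phi''_j=\frac12(C\phi)_j-\phi_j$. By Theorem \ref{thm:angle}, it is therefore enough to find $v$ with
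\[
(Cv)_j>2v_j\qquad\text{whenever }d_j=2 .
\]
If $\Gamma$ is not in the list, take a Perron--Frobenius eigenvector of $C$. If $d_l\geq3$, take $v_j=3^{-\mathrm{dist}(j,l)}$. Every vertex $j\neq l$ then has a neighbor with value $3v_j$.
\end{proof}

The theorem in the Introduction follows from the case $d=(2,\dots,2)$ and Proposition \ref{prop:examples}.

\begin{cor}
Let $\Gamma$ be connected and not in the list \eqref{eqn:list}, and let $c\in\RR$ and $k\in\ZZ$. Then $q^c(q)_\infty^k\dn_\Gamma(q)$ satisfies no monic modular linear differential equation. In particular, it is not the normalized character of a quasi-lisse vertex operator algebra.
\end{cor}
\begin{proof}
The solutions of such an equation are components of a vector-valued modular form, so they lie in $\sT$. The factor $q^c(q)_\infty^k$ is a unit of $\sT$. This proves the first claim. By Arakawa and Kawasetsu \cite{ArK}, the normalized character of a quasi-lisse vertex operator algebra satisfies such an equation.
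\end{proof}

\subsection{Graph series}
With simple poles we obtain the graph series of Bringmann, Jennings-Shaffer and Milas \cite{BJM}.

\begin{thm}
Let $k\geq3$, and suppose that all vertex degrees of $\Gamma$ lie in $[k,2k-3]$. Then the graph series $f_{C,\mathbf 1,\mathbf 1}$ is transcendental over $\sT$. In particular, this holds for every regular graph of degree at least $3$.
\end{thm}
\begin{proof}
Choose $\theta$ with $\pi/(k-1)<\theta<2\pi/(2k-3)$. At a vertex of degree $k_j$, put $\phi_j=\theta$, $\phi'_j=2\pi-k_j\theta$ and $\phi''_j=(k_j-1)\theta-\pi$. These numbers form an angle structure, so Theorem \ref{thm:angle} applies.
\end{proof}

\subsection{Identities for cycles}
Finally, we check that modular examples occur when the largest eigenvalue is exactly $2$. The computation is the one made for paths in \cite[Section 5]{JM1}.

\begin{prop}
For the cycle $\widetilde A_{r-1}$ with $r\geq1$ vertices,
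\[
(q)_\infty^r\,\dn_{\widetilde A_{r-1}}(q)=\sum_{m\geq0}(-1)^{rm}q^{rm(m+1)/2}.
\]
This is a theta function for even $r$ and a false theta function for odd $r$.
\end{prop}
\begin{proof}
Read indices modulo $r$. By Euler's identity,
\[
\frac{(q)_\infty}{(q)_{n_j}}=\sum_{l_j\geq0}\frac{(-1)^{l_j}q^{l_j(l_j+1)/2+l_jn_j}}{(q)_{l_j}} .
\]
Put $m_j=l_j+n_{j-1}$. The left-hand side of the proposition becomes
\[
\sum_{m_1,\dots,m_r\geq0}\ \prod_{j=1}^r\left((-1)^{m_j}q^{m_j(m_j+1)/2}\sum_{n\geq0}\frac{(-1)^nq^{n(n-1)/2+n(m_j-m_{j+1}+1)}}{(q)_n(q)_{m_{j+1}-n}}\right).
\]
By the finite $q$-binomial theorem, the inner sum is $(q^{m_j-m_{j+1}+1};q)_{m_{j+1}}/(q)_{m_{j+1}}$. This is $0$ if $m_j<m_{j+1}$ and $1$ if $m_j=m_{j+1}$. Around a cycle, only the terms with all $m_j$ equal survive.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} reduces the modularity problem for \eqref{eqn:D}, over all connected graphs, to the diagrams \eqref{eqn:list}. Paths and cycles give elements of $\sT$, by \cite{JM1} and the last proposition. We expect the same for the other diagrams in the list, but we do not prove it here. We also leave open whether Theorem \ref{thm:main} holds for arbitrary positive integral linear terms, such as those proposed at the end of \cite{KMR}. Theorem \ref{thm:angle} covers only the linear terms for which \eqref{eqn:angle} has a positive solution.
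\end{rem}

\end{document}
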